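\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.65cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*,topsep=4pt,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\sa}{\mathsf a}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
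\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\RealPart}{Re}

\title{A stationary proof of the\\ quantum Dobrushin comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker, Singh and Teufel recently extended Dobrushin's comparison theorem to
lattice fermions and deduced uniqueness, clustering and local stability of
equilibrium states. Their proof constructs a quantum Markov semigroup on the
infinite lattice and integrates its relaxation over time. We prove the same
theorem, with the same hypotheses and the same comparison kernel, without any
evolution. We compress the underlying Lindblad operator to the algebra of a
finite region and solve one linear equation there. A maximum principle, read
off from a pair of singular vectors, shows that the solution exists and bounds
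its Majorana derivatives independently of the region. Compactness then gives
the theorem. The proof is self-contained.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Suppose that the spins of a classical lattice system influence each other only
weakly. Then two Gibbs measures whose conditional distributions nearly agree in
some region have nearly the same expectations deep inside that region. This is
Dobrushin's comparison theorem \cite{Dobrushin,Georgii}, a common source of
uniqueness, decay of correlations and insensitivity to distant perturbations.

Quantum equilibrium states have no comparable description by conditional
distributions. Matsui \cite{Matsui} described them instead by operators that
annihilate their purifications. Building on this idea, Becker, Singh and Teufel
obtained a comparison theorem for lattice fermions \cite[Theorem~4.9]{BST}. All
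their results on KMS states and ground states of weakly interacting fermions
rest on it.

Here we give a shorter and more elementary proof of that theorem in its full
form (Theorem~\ref{thm:comparison}). Apart from basic facts about states, it
uses finite-dimensional linear algebra and one compactness argument.

\subsection*{The comparison theorem}

The theorem concerns odd operators \(F_u\) in a CAR algebra that are close to a
normalized family of linear combinations of Majoranas. It produces a state
\(\omega_F\) and writes each local observable as
\begin{equation}\label{eq:decomposition}
 A=\omega_F(A)\one+\sum_{u}\bigl(F_u^*X_u+Y_uF_u\bigr),
\end{equation}
where an explicit kernel \(\sT\) makes \(X_u\) and \(Y_u\) small far from the
support of \(A\). A state that is almost annihilated by the nearby \(F_u\) must
therefore almost agree with \(\omega_F\) on \(A\).

The family defines a Lindblad operator \(\cL\), and every element of the range
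of \(\cL\) has the form of the sum in \eqref{eq:decomposition}. So the task is
to solve the Poisson equation \(A=\omega_F(A)\one-\cL B\) with bounds on the
Majorana derivatives of \(B\). In \cite[Section~7]{BST} this is done through
the semigroup generated by \(\cL\). That route needs a growth estimate for
truncated semigroups, the theorems of Lumer--Phillips and Trotter--Kato,
invariance of a domain, and a second estimate, by variation of constants, for
the limiting semigroup. Finally the evolution is integrated over time.

We replace all of these steps by the finite linear system
\begin{equation}\label{eq:finite}
 \tfrac1k B_k-\Pi_k\cL B_k=\Pi_kA,
\end{equation}
where \(\Pi_k\) is the tracial projection onto the algebra of a large finite
region and \(B_k\) lies in that algebra. The point is that we project the
\emph{values} of \(\cL\) and keep \emph{all} the operators \(F_u\). The damping
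that drives the argument comes from a Parseval identity summed over all \(u\).
Discarding some of the \(F_u\) spoils this identity, whereas \(\Pi_k\) leaves it
intact. The final estimate is thus already available in finite dimensions.

\subsection*{Relation to previous work}

\subsubsection*{Comparison principles and proof methods}

The theorem, the operator \(\cL\), the kernels and the commutation estimate of
Lemma~\ref{lem:commutation} are due to \cite{BST}. So is the form of the
averaging argument in Appendix~\ref{app:averaging}; the projections themselves
are the standard conditional expectations of \cite{ArakiMoriya}. We prove again
everything that we use. Damping of derivatives by a reference generator appears
in \cite{Matsui} and, for the fermionic Ornstein--Uhlenbeck semigroup, in
\cite{CarlenMaas}.

The closest precedent for our estimate is Liggett's bound on oscillations in
the resolvent equation \cite[Chapter~I]{Liggett}, which Bertini, De Sole, Posta
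and Presilla carried over to quantum lattice systems \cite{BDSP}. In both works
it serves to construct and control a semigroup. Dissipativity of Lindblad
operators is classical \cite{Lindblad}. The limit in \eqref{eq:finite} combines
a Galerkin approximation with the vanishing-discount method of stochastic
control \cite{Ross}. Comparing classical Gibbs measures through a Poisson
equation is an instance of Stein's method \cite{BreslerNagaraj,ReinertRoss}.
Our contribution is the observation that the tracial compression preserves both
the damping and the maximum principle, so that the semigroup can be dropped.

\subsubsection*{Other quantum Dobrushin conditions}

Conditions of Dobrushin type for quantum channels give rapid mixing of Gibbs
samplers on finite systems \cite{BLMT,BMT,RSF}. They address a different
question and play no role below.

\subsection*{Organization}

Section~\ref{sec:setting} fixes the hypotheses. Section~\ref{sec:result} states
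the theorem and explains the strategy, and Section~\ref{sec:proof} contains the
proof. Appendix~\ref{app:averaging} proves an elementary lemma on the CAR
algebra.

\section{Setting}
\label{sec:setting}

\subsection{The CAR algebra and Majorana derivatives}

Let \((\Gamma,d)\) be a countable metric space, let \(n\in\mathbb N\), and put
\[
 \cI:=\Gamma\times\{1,\dots,n\},\qquad \cJ:=\Gamma\times\{1,\dots,2n\}.
\]
Throughout, \(u\) runs over \(\cI\) and \(v,w\) run over \(\cJ\). The site of a
label \(u\) or \(v\) is \(x_u\) or \(x_v\). The algebra
\(\cC=\operatorname{CAR}(\ell^2(\Gamma,\mathbb C^n))\) is generated by
self-adjoint Majoranas \(\gamma_v\) with
\(\{\gamma_v,\gamma_w\}=2\delta_{vw}\one\). Its parity automorphism is
determined by \(\Theta(\gamma_v)=-\gamma_v\).

Fix an ordering of \(\cJ\). For finite \(S\subset\cJ\), the \emph{monomial}
\(\gamma_S\) is the ordered product of the \(\gamma_v\) with \(v\in S\), and
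\(\gamma_\varnothing=\one\). The monomials form a linear basis of the dense
subalgebra \(\cC_\loc\) of local operators. For \(\Lambda\subset\Gamma\), let
\(\cC_\Lambda\) be the closed span of the monomials whose sites all lie in
\(\Lambda\). We fix finite sets \(\Lambda_k\uparrow\Gamma\).

For odd \(F\) put \(\partial_FE:=FE-\Theta(E)F\), and abbreviate
\(\partial_v:=\partial_{\gamma_v}\). Directly from the definition,
\begin{equation}\label{eq:leibniz}
 \partial_v(EE')=(\partial_vE)E'+\Theta(E)\partial_vE',
 \qquad \partial_v\Theta=-\Theta\partial_v .
\end{equation}
Also \(\partial_v\gamma_S=\pm2\gamma_{S\setminus\{v\}}\) if \(v\in S\), and
\(\partial_v\gamma_S=0\) otherwise. We collect the norms of the derivatives in
a vector \(\osc E\), and we set
\[
 (\osc E)_v:=\|\partial_vE\|,\qquad
 \cC^1:=\{E\in\cC:\osc E\in\ell^1(\cJ)\}\supset\cC_\loc .
\]
Inequalities between vectors are meant entrywise.

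\begin{lemma}[Localization]\label{lem:localization}
For \(\Lambda\subset\Gamma\) there is a linear contraction
\(\Pi_\Lambda:\cC\to\cC_\Lambda\) that fixes the monomials in \(\cC_\Lambda\)
and sends all other monomials to zero. For every \(E\in\cC\):
\begin{enumerate}
\item \(\partial_v\Pi_\Lambda E=\Pi_\Lambda\partial_vE\) whenever
 \(x_v\in\Lambda\), and \(\osc(E^*)=\osc\Theta(E)=\osc E\).
\item \(\|E-\Pi_\Lambda E\|\le\frac12\sum_{x_v\notin\Lambda}\|\partial_vE\|\).
\item Let \(G\in\cC_Z\). Then \(\|G\|\sum_{x_w\in Z}\|\partial_wE\|\) bounds
 \(\|\partial_GE\|\) if \(G\) is odd, and \(\|[G,E]\|\) if \(G\) is even.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:averaging}. We write
\(\Pi_k:=\Pi_{\Lambda_k}\). These contractions eventually fix each local
operator, so \(\Pi_kE\to E\) for all \(E\in\cC\). We define \(\tr\) by
\(\Pi_\varnothing E=\tr(E)\one\). It is a unital functional of norm one, hence
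a state.

\subsection{Annihilation families and comparison kernels}

A \emph{weight} is a nondecreasing function \(W:[0,\infty)\to[1,\infty]\) with
\(W(0)=1\) and \(W(R+R')\le W(R)W(R')\); we use \(\infty\cdot0=0\). A
nonnegative matrix \(\mathsf H\) indexed by labels has the weighted Schur norm
\[
 \|\mathsf H\|_W:=\max\Bigl\{\sup_i\sum_jW(d(x_i,x_j))\mathsf H_{ij},\
                           \sup_j\sum_iW(d(x_i,x_j))\mathsf H_{ij}\Bigr\}.
\]
This norm is invariant under transposition and dominates the operator norm on
\(\ell^1\). It is submultiplicative, because
\(W(d(x,z))\le W(d(x,y))W(d(y,z))\).

\begin{hypothesis}\label{hyp}
Fix a weight \(W\) and constants \(C_0\ge1\), \(\varepsilon\ge0\). The
operators \(F_u=F_u^0+\Delta F_u\) are given by
\[
 F_u^0=\tfrac12\sum_v\sa_{uv}\gamma_v,\qquad
 \Delta F_u=\sum_{Z\ni x_u}\Delta F_{u,Z},
\]
where \(Z\) runs over finite subsets of \(\Gamma\), and the following hold.
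\begin{enumerate}
\item The matrix \(\sA:=(|\sa_{uv}|)\) satisfies \(\|\sA\|_W\le C_0\), and the
 complex numbers \(\sa_{uv}\) obey the Parseval condition
 \begin{equation}\label{eq:parseval}
  \RealPart\sum_u\overline{\sa_{uv}}\,\sa_{uw}=\delta_{vw}.
 \end{equation}
\item Each \(\Delta F_{u,Z}\) is an odd element of \(\cC_Z\), and
 \begin{equation}\label{eq:smallness}
  \sup_{z\in\Gamma}\sum_u\sum_{Z\ni z,x_u}|Z|\,W(\diam Z)\,
  \|\Delta F_{u,Z}\|\le\varepsilon .
 \end{equation}
\end{enumerate}
\end{hypothesis}

All series here converge absolutely, and \(\|F_u\|\le\frac12C_0+\varepsilon\).

\begin{definition}[Comparison kernels]\label{def:kernels}
With the auxiliary matrices
\[
 \sD_{uv}:=\sum_{Z\ni x_u,x_v}\|\Delta F_{u,Z}\|,\qquad
 \sQ_{vw}:=\sum_u\|F_u\|\sum_{Z\ni x_u,x_v,x_w}\|\Delta F_{u,Z}\|,
\]
we put
\[
 \sL:=\tfrac12\sA+\sD,\qquad
 \sK:=2\sA^{\top}\sD+4\sD^{\top}\sL+4\sQ,\qquad
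 \sT:=\sum_{j\ge0}\sL\sK^j .
\]
\end{definition}

These are the kernels of \cite[Definition~4.7]{BST} in matrix notation. Indeed,
\[
 \sK_{vw}=2\sum_u\sum_{Z\ni x_u}\|\Delta F_{u,Z}\|
 \Bigl[|\sa_{uv}|\one_Z(x_w)
   +2\,\one_Z(x_v)\bigl(\sL_{uw}+\|F_u\|\one_Z(x_w)\bigr)\Bigr].
\]

\begin{lemma}\label{lem:kernels}
Under Hypothesis~\ref{hyp} the following hold.
\begin{enumerate}
\item \(\|\sL\|_W\) and \(\|\sK\|_W\) are finite. If \(\|\sK^m\|_W<1\) for some
 \(m\ge1\), then \(\sum_j\|\sK^j\|_W<\infty\).
\item If \(\varepsilon\le[32n(1+C_0)]^{-1}\), then
 \(\|\sL\|_W\le\frac12(1+C_0)\), \(\|\sK\|_W\le\frac38\) and
 \(\|\sT\|_W\le1+C_0\).
\item For \(E\in\cC\), both \(\|\partial_{F_u}E\|\) and
 \(\|\partial_{F_u^*}E\|\) are at most \((\sL\osc E)_u\).
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:kernel-proof}.

\section{Main result}
\label{sec:result}

\subsection{The comparison theorem}

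\begin{theorem}[Comparison theorem, {\cite[Theorem~4.9]{BST}}]
\label{thm:comparison}
Assume Hypothesis~\ref{hyp} and \(\|\sK^m\|_W<1\) for some \(m\ge1\). (One can
take \(m=1\) when \(\varepsilon\le[32n(1+C_0)]^{-1}\).)
\begin{enumerate}
\item There is a state \(\omega_F\) on \(\cC\) such that every \(A\in\cC^1\),
 and in particular every local \(A\), can be written as
 \[
  A=\omega_F(A)\one+\sum_u\bigl(F_u^*X_u+Y_uF_u\bigr),
  \qquad
  \max\{\|X_u\|,\|Y_u\|\}\le\sum_v\sT_{uv}\|\partial_vA\|,
 \]
 with \(X_u,Y_u\in\cC\). Here \(\sum_u(\|X_u\|+\|Y_u\|)<\infty\), and the
 series is absolutely convergent. If a state \(\omega\) satisfies
 \(\omega(F_u^*F_u)=0\) for all \(u\), then \(\omega=\omega_F\).
\item Let \(\varphi\) be a bounded linear functional with \(\varphi(\one)=0\),
 and let \(\mathfrak s_u\ge0\) be such that
 \[
  |\varphi(F_u^*E)|+|\varphi(GF_u)|\le\mathfrak s_u\max\{\|E\|,\|G\|\}
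  \qquad(u\in\cI,\ E,G\in\cC).
 \]
 Then \(|\varphi(A)|\le\sum_{u,v}\mathfrak s_u\sT_{uv}\|\partial_vA\|\) for all
 \(A\in\cC^1\).
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (ii) from (i)]
Evaluate \(\varphi\) on the decomposition of \(A\). The first term contributes
nothing, and the summand with label \(u\) contributes at most
\(\mathfrak s_u\max\{\|X_u\|,\|Y_u\|\}\).
\end{proof}

\subsection{Proof strategy}

We derive two facts about the operator \(\cL\). The first is a commutation
relation: moving \(\partial_v\) past \(\cL\) produces the damping term
\(-\partial_v\) and an error controlled by \(\sK\). The second is a maximum
principle for \(\Pi_k\cL\). Classically, a Markov generator applied to a
function is nonpositive at a point where the function is largest. For an
operator, a pair of top singular vectors takes the place of that point.

The maximum principle does three jobs. It makes \eqref{eq:finite} solvable, it
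shows that \(A\mapsto\frac1k\tr(B_k)\) is a state, and, applied to
\(\partial_vB_k\), it yields the Dobrushin-type inequality
\[
 \osc B_k\le\osc A+\sK\osc B_k .
\]
This inequality confines the \(B_k\), up to additive constants, to a compact
set. Any limit point solves the Poisson equation.

\section{Proof of the comparison theorem}
\label{sec:proof}

\subsection{Bounds on the kernels}
\label{sec:kernel-proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernels}]
A set \(Z\) carries \(2n|Z|\) Majorana labels, and any two of its sites are at
distance at most \(\diam Z\). Using \eqref{eq:smallness} with \(z\) the site of
the fixed index in each row or column sum, we get
\[
 \|\sD\|_W\le2n\varepsilon,\qquad
 \|\sQ\|_W\le2n\varepsilon\sup_u\|F_u\|.
\]
So \(\|\sL\|_W\) and \(\sup_u\|F_u\|\) are both at most
\(\frac12C_0+2n\varepsilon\), and submultiplicativity gives
\[
 \|\sK\|_W\le4n\varepsilon C_0+16n\varepsilon\bigl(\tfrac12C_0+2n\varepsilon\bigr)
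 =4n\varepsilon(3C_0+8n\varepsilon).
\]
If \(\|\sK^m\|_W<1\), then
\(\sum_j\|\sK^j\|_W\le(1-\|\sK^m\|_W)^{-1}\sum_{j<m}\|\sK^j\|_W\). This proves
(i). In (ii) we have \(8n\varepsilon\le1\). Hence
\(\|\sL\|_W\le\frac12(1+C_0)\), \(\|\sK\|_W\le12n\varepsilon(1+C_0)\le\frac38\),
and \(\|\sT\|_W\le\frac85\|\sL\|_W\). For (iii), write
\(\partial_{F_u}=\frac12\sum_w\sa_{uw}\partial_w+\sum_Z\partial_{\Delta F_{u,Z}}\)
and apply Lemma~\ref{lem:localization}(iii) to each \(\Delta F_{u,Z}\). The
same works for \(F_u^*\).
\end{proof}

\subsection{The auxiliary operator}

For \(E\in\cC^1\) define \(\cL E:=\sum_u\cL_uE\), where
\begin{equation}\label{eq:generator}
 \cL_uE:=2F_u^*\Theta(E)F_u-F_u^*F_uE-EF_u^*F_u
 =-F_u^*\,\partial_{F_u}E-\bigl(\partial_{F_u}(E^*)\bigr)^*F_u .
\end{equation}
Clearly \(\cL\one=0\). The second form and Lemma~\ref{lem:kernels} show that,
with a constant \(C\) independent of \(E\),
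\begin{equation}\label{eq:L-bound}
 \sum_u\|\cL_uE\|\le C\sum_v\|\partial_vE\| .
\end{equation}

\begin{lemma}[Commutation relation]\label{lem:commutation}
For \(E\in\cC_\loc\) and \(v\in\cJ\),
\[
 \partial_v\cL E=\cL\partial_vE-\partial_vE+R_v(E)
 \qquad\text{with}\qquad \|R_v(E)\|\le(\sK\osc E)_v .
\]
\end{lemma}

\begin{proof}
Fix \(u\), and write \(F:=F_u\) and \(G:=\partial_vF=\{\gamma_v,F\}\). Then
\(\partial_vF^*=G^*\), and \eqref{eq:leibniz} gives
\begin{align*}
 \partial_v\cL_uE-\cL_u\partial_vE
 &=2G^*\Theta(E)F-2F^*EG-(G^*F-F^*G)E-\Theta(E)(G^*F-F^*G)\\
 &=-G^*\partial_FE-(\partial_{F^*}E)G+[G^*,\Theta(E)]F+F^*[G,E].
\end{align*}
We have \(G=\sa_{uv}\one+H\), where
\(H:=\sum_{Z\ni x_u,x_v}\partial_v\Delta F_{u,Z}\). Each summand of \(H\) is an
even element of \(\cC_Z\) of norm at most \(2\|\Delta F_{u,Z}\|\). Inserting
this, and splitting \(F=F_u^0+\Delta F_u\) in the terms that contain
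\(\sa_{uv}\), we obtain
\[
 \partial_v\cL_uE-\cL_u\partial_vE
 =-\sum_w\RealPart\bigl(\overline{\sa_{uv}}\sa_{uw}\bigr)\,\partial_wE
  +r_u+r_u'+r_u''.
\]
By Lemmas~\ref{lem:localization} and~\ref{lem:kernels}(iii), the three
remainders and their bounds are
\begin{align*}
 r_u&=-\overline{\sa_{uv}}\,\partial_{\Delta F_u}E
      -\sa_{uv}\,\partial_{(\Delta F_u)^*}E,
 &\|r_u\|&\le2\sA_{uv}(\sD\osc E)_u,\\
 r_u'&=-H^*\partial_FE-(\partial_{F^*}E)H,
 &\|r_u'\|&\le4\sD_{uv}(\sL\osc E)_u,\\
 r_u''&=[H^*,\Theta(E)]F+F^*[H,E],
 &\|r_u''\|&\le4\|F_u\|\sum_{Z\ni x_u,x_v}\|\Delta F_{u,Z}\|
              \sum_{x_w\in Z}\|\partial_wE\| .
\end{align*}
Now sum over \(u\). This is allowed by \eqref{eq:L-bound}, since \(\partial_v\)
is bounded and \(\partial_vE\) is local. Only finitely many \(\partial_wE\) are
nonzero, so \eqref{eq:parseval} turns the first term into \(-\partial_vE\). The
three bounds add up to \((\sK\osc E)_v\) by Definition~\ref{def:kernels}.
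\end{proof}

\begin{lemma}[Maximum principle]\label{lem:maximum}
For \(E\in\cC_{\Lambda_k}\) and \(\lambda>0\),
\[
 \lambda\|E\|\le\|\lambda E-\Pi_k\cL E\| .
\]
\end{lemma}

\begin{proof}
Put \(\langle X,Y\rangle:=\tr(X^*Y)\) on \(\cC\), with associated seminorm
\(\|\cdot\|_2\). The monomials are orthonormal, and
\(\|XY\|_2\le\|X\|\|Y\|_2\). Left multiplication represents \(\cC_{\Lambda_k}\)
faithfully, hence isometrically, on the finite-dimensional Hilbert space
\((\cC_{\Lambda_k},\langle\cdot,\cdot\rangle)\). With \(s:=\|E\|\), the singular
value decomposition provides unit vectors \(\xi,\eta\) in this space such that
\[
 E\xi=s\eta,\qquad E^*\eta=s\xi .
\]
The functional \(\psi(X):=\langle\eta,X\xi\rangle\) on \(\cC\) satisfies
\(\|\psi\|\le1\) and \(\psi(E)=s\). If \(\gamma_S\) contains a Majorana outside
\(\Lambda_k\), then so does each monomial of \(\eta^*\gamma_S\xi\), and
\(\psi(\gamma_S)=0\). Thus \(\psi\circ\Pi_k=\psi\). Since \(\|\Theta(E)\|=s\),
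\begin{align*}
 \RealPart\psi(\cL_uE)
 &=2\RealPart\langle F_u\eta,\Theta(E)F_u\xi\rangle
   -s\|F_u\eta\|_2^2-s\|F_u\xi\|_2^2\\
 &\le-s\bigl(\|F_u\eta\|_2-\|F_u\xi\|_2\bigr)^2\le0
\end{align*}
for every \(u\). Therefore
\(\lambda s\le\RealPart\psi(\lambda E-\Pi_k\cL E)\le\|\lambda E-\Pi_k\cL E\|\).
\end{proof}

\subsection{The Poisson equation}

\begin{proposition}\label{prop:poisson}
Under the assumptions of Theorem~\ref{thm:comparison} there is a state
\(\omega_F\) such that, for each \(A\in\cC^1\), some \(B\in\cC^1\) satisfies
\[
 A=\omega_F(A)\one-\cL B,\qquad
 \osc B\le b:=\sum_{j\ge0}\sK^j\osc A .
\]
\end{proposition}

\begin{proof}
\emph{The state.} By Lemma~\ref{lem:maximum}, the map \(\frac1k-\Pi_k\cL\) is
injective on the finite-dimensional space \(\cC_{\Lambda_k}\), and so it is
bijective. For every \(A\in\cC\), equation \eqref{eq:finite} therefore has a
unique solution \(B_k\in\cC_{\Lambda_k}\), which is linear in \(A\). The same
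lemma gives \(\|B_k\|\le k\|A\|\), and \(B_k=k\one\) for \(A=\one\). Hence
\(\omega_k(A):=\frac1k\tr(B_k)\) is a unital functional of norm one, that is, a
state. As \(\cC\) is separable, \(\omega_k\) converges weak-\(*\) to a state
\(\omega_F\) along some subsequence. From now on \(k\) runs through this
subsequence, which does not depend on \(A\).

\smallskip\noindent
\emph{The derivative bound.} Fix \(A\in\cC^1\). Then \(b\in\ell^1(\cJ)\) by
Lemma~\ref{lem:kernels}(i). For \(x_v\in\Lambda_k\), apply \(\partial_v\) to
\eqref{eq:finite}. Lemmas~\ref{lem:localization}(i) and~\ref{lem:commutation}
give
\[
 \bigl(1+\tfrac1k-\Pi_k\cL\bigr)\partial_vB_k
 =\Pi_k\bigl(\partial_vA+R_v(B_k)\bigr).
\]
Since \(\partial_vB_k\in\cC_{\Lambda_k}\), Lemma~\ref{lem:maximum} yields
\(\|\partial_vB_k\|\le\|\partial_vA\|+(\sK\osc B_k)_v\). For
\(x_v\notin\Lambda_k\) the left side is zero. Thus
\(\osc B_k\le\osc A+\sK\osc B_k\). We iterate this inequality. The remainder
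\(\sK^j\osc B_k\) tends to zero in \(\ell^1\) as \(j\to\infty\), so
\begin{equation}\label{eq:apriori}
 \osc B_k\le b\qquad\text{for all }k .
\end{equation}

\smallskip\noindent
\emph{The limit.} Put \(B_k^\circ:=B_k-\tr(B_k)\one\). By \eqref{eq:apriori} and
Lemma~\ref{lem:localization}(ii),
\[
 \|B_k^\circ\|\le\tfrac12\sum_vb_v,\qquad
 \|B_k^\circ-\Pi_jB_k^\circ\|\le\tfrac12\sum_{x_v\notin\Lambda_j}b_v .
\]
The last bound is independent of \(k\) and tends to zero as \(j\to\infty\).
Each \(\Pi_j\) has finite-dimensional range, so the sequence \((B_k^\circ)\) is
totally bounded. Along a further subsequence it converges in norm to some
\(B\), and \(\osc B\le b\). The numbers \(\|\partial_v(B_k^\circ-B)\|\) tend to
zero and are at most \(2b_v\). Dominated convergence and \eqref{eq:L-bound}
give \(\cL B_k^\circ\to\cL B\), and therefore \(\Pi_k\cL B_k^\circ\to\cL B\).
Equation \eqref{eq:finite} reads
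\[
 \omega_k(A)\one+\tfrac1kB_k^\circ-\Pi_k\cL B_k^\circ=\Pi_kA ,
\]
and its limit is \(\omega_F(A)\one-\cL B=A\).
\end{proof}

\subsection{Decomposition of local observables}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(i)]
Take \(\omega_F\), \(B\) and \(b\) from Proposition~\ref{prop:poisson} and set
\[
 X_u:=\partial_{F_u}B,\qquad Y_u:=\bigl(\partial_{F_u}(B^*)\bigr)^* .
\]
By \eqref{eq:generator}, the Poisson equation is the required decomposition.
Lemma~\ref{lem:kernels}(iii) and \(\osc(B^*)=\osc B\le b\) give
\[
 \max\{\|X_u\|,\|Y_u\|\}\le(\sL b)_u=\sum_v\sT_{uv}\|\partial_vA\| .
\]
The vector \(\sL b\) is summable and the \(F_u\) are uniformly bounded, so the
series converges absolutely. If \(\omega(F_u^*F_u)=0\) for all \(u\), then
\(\omega\) vanishes on \(F_u^*X_u\) and \(Y_uF_u\) by Cauchy--Schwarz. So
\(\omega\) and \(\omega_F\) agree on the dense set \(\cC^1\), and hence
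everywhere.
\end{proof}

\begin{remark}[Relation to the auxiliary evolution]
We have not constructed the semigroup of \cite[Lemma~7.2]{BST} or proved its
exponential relaxation. Neither is part of the comparison theorem. The state is
nevertheless the same, even if no state is annihilated by the family: the
invariant state of that semigroup vanishes on \(\cL(\cC^1)\), and by
Proposition~\ref{prop:poisson} any such state equals our \(\omega_F\).
Lemma~\ref{lem:kernels} also contains the bounds on \(\sL\) and \(\sT\) used in
the applications in \cite[Sections~4.3 and~6]{BST}, so those applications hold
with unchanged constants.
\end{remark}

\appendix

\section{Averaging and localization}
\label{app:averaging}

\begin{proof}[Proof of Lemma~\ref{lem:localization}]
The \(*\)-automorphism \(\alpha_v(E):=\gamma_v\Theta(E)\gamma_v\) changes the
sign of \(\gamma_v\) and fixes the other Majoranas. Since
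\(\partial_vE=\gamma_v(E-\alpha_vE)\), we have
\(\|\partial_vE\|=\|E-\alpha_vE\|\). As \(\alpha_v\) commutes with \(\Theta\)
and with the adjoint, the second claim in (i) follows.

The contraction \(P_v:=\frac12(\mathrm{id}+\alpha_v)\) deletes the monomials
containing \(\gamma_v\), and \(\|E-P_vE\|=\frac12\|\partial_vE\|\). Let
\(E\in\cC_X\) with \(X\) finite, and list the labels over
\(X\setminus\Lambda\) as \(v_1,\dots,v_N\). Then
\(\Pi_\Lambda E=P_{v_1}\cdots P_{v_N}E\). So \(\Pi_\Lambda\) is a contraction on
\(\cC_\loc\) and extends to \(\cC\). The first claim in (i) holds on monomials,
and thus on \(\cC\).

For local \(E\), part (ii) follows from
\[
 E-\Pi_\Lambda E=\sum_{j=1}^NP_{v_1}\cdots P_{v_{j-1}}(E-P_{v_j}E).
\]
For general \(E\), apply this to \(\Pi_kE\), note that
\(\osc\Pi_kE\le\osc E\), and let \(k\to\infty\).

In (iii), the graded commutator of \(G\) with
\(\Pi_{\Gamma\setminus Z}E\) is zero. We may therefore replace \(E\) by
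\(E-\Pi_{\Gamma\setminus Z}E\). This gives the bound
\(2\|G\|\,\|E-\Pi_{\Gamma\setminus Z}E\|\), and (ii) finishes the proof.
\end{proof}

\section*{AI methodology}

This note, including its argument, was written by an AI language model.

\end{document}
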